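# Spectra of Periodic $Y$-Systems and Analytic Continuation of the Thermodynamic Bethe Ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the entire solutions of the $T$-system underlying a periodic $Y$-system, with the growth prescribed by the thermodynamic Bethe ansatz (TBA) and with no condition on their zeros. Each solution has a complex energy. We prove that the TBA solution is the unique one whose energy has the least real part, and that only finitely many solutions lie below any given energy. We also prove that, for almost every radius, analytic continuation of the TBA energy produces infinitely many excited levels, a phenomenon found numerically by Dorey and Tateo. The results hold for all pairs of $ADET$ diagrams with different Coxeter numbers, and for every finite type $X_r$ with level $\ell>h^\vee$.

*Key words:* $Y$-systems; $T$-systems; cluster algebras; thermodynamic Bethe ansatz

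## 1 Introduction

Zamolodchikov [Z2] found $Y$-systems as functional equations for the solution of the TBA equation [Z1]. Their periodicity is now a theorem about cluster algebras [FZ2, Ke, IIKKN], and much is known about their constant solutions. Mizuno [M1] attached exponents to the positive constant solution and related them to $q$-series of conformal field theory (see also [Ta]). More recently he identified the fixed points of the time evolution with the spectrum of a fusion ring [M2].

Quantum field theory asks for the non-constant solutions. Every energy level of an integrable model on a circle is expected to give an entire solution of the corresponding $T$-system [KP, BLZ, KNS]. Three beliefs about these solutions have guided computations since the 1990s.

- **(A)** The lowest energy belongs to the TBA solution, which has no zeros near the real axis.
- **(B)** The functional equations and the growth condition leave only a discrete set of solutions.
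- **(C)** Excited levels arise from the lowest one by analytic continuation in the coupling constant.

Statement (C) was discovered by Dorey and Tateo [DT1, DT2]. It is a field-theoretic version of the Bender–Wu phenomenon [BW], which is proved for the quartic oscillator in [EG].

Existence and uniqueness of the TBA solution itself are studied in [FKS, HR]. For the related Bethe equations of the quantum KdV model, Conti and Masoero [CM] classified the solutions with real zeros at large momentum. We know of no earlier proof of (A), (B) or (C) for an interacting $Y$-system with unrestricted zeros. The purpose of this paper is to prove all three.

We describe the results for a pair $(X,X')$ of diagrams of type $ADET$ with Coxeter numbers $h>h'$. The $T$-system is
$$T_{a,j}(x+\mathrm i)\,T_{a,j}(x-\mathrm i)=\prod_{b\sim a}T_{b,j}(x)+\prod_{k\sim j}T_{a,k}(x).$$
Put $\omega=\pi/h$ and $P=h+h'$. The masses of the model determine a positive vector $\xi$. A *state* with parameter $\beta\in\mathbb C$ is an entire solution such that
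$$\log T(x)=\xi e^{\omega x}+\alpha e^{-\omega x}+\cdots,\qquad \log T(\beta-x)=\xi e^{\omega x}+\alpha' e^{-\omega x}+\cdots$$
as $\operatorname{Re}x\to+\infty$ in the strip $|\operatorname{Im}x|\le1$. The radius and the coupling constant are
$$r=2e^{\omega\beta/2},\qquad \lambda=e^{2\pi\beta/P}.$$
The set of states depends only on $\lambda$. A fixed positive linear combination $\mathsf c(T)$ of the entries of $\alpha+\alpha'$ gives the energy $-\pi\mathsf c(T)/(6r)$. Thus, for real $\beta$, low energy means large $\operatorname{Re}\mathsf c$.

For real $\beta$ the TBA equation gives a state $T^0$, and we write $\mathsf c_0=\mathsf c(T^0)$. The following theorems hold for the pairs above, and also for the $T$-system of any finite type $X_r$ with level $\ell>h^\vee$.

**Theorem 1.1.** *Let $\beta$ be real. Every state satisfies $|T_a(x)|\le T^0_a(x)$ for $x\in\mathbb R$, and*
$$\operatorname{Re}\mathsf c(T)\le\mathsf c_0 .$$
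*Equality holds in the last inequality only for $T=T^0$.*

**Theorem 1.2.** *For any $\beta\in\mathbb C$ and $M\in\mathbb R$, there are only finitely many states with $\operatorname{Re}\mathsf c(T)\ge-M$. The set $\Sigma$ of all pairs $(\lambda,\mathsf c(T))$ is a closed analytic subset of $\mathbb C^\times\times\mathbb C$ of dimension one.*

**Theorem 1.3.** *Every value obtained from $\mathsf c_0$ by analytic continuation in $\lambda\in\mathbb C^\times$ equals $\mathsf c(T)$ for some state $T$. For all $\lambda$ outside a polar set, and in particular for almost every $r>0$, infinitely many distinct values are obtained.*

The pairs $(X,A_1)$ with $X\ne A_1$ include Zamolodchikov's original systems. Among them are the Lee–Yang model ($X=T_1$), the three-state Potts model ($X=A_2$), and the Ising model in a magnetic field ($X=E_8$).

The proofs start from the observation that the absolute value of any complex solution is a subsolution of the TBA equation. This gives Theorem 1.1 and a priori bounds. The Laurent phenomenon and the periodicity extend the bounds to all complex $\lambda$. Theorem 1.2 then follows from compactness and a Fredholm argument. Theorem 1.3 uses a subharmonicity argument modelled on Aupetit's scarcity theorem [Au].

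**Remark 1.4.** We do not determine which states are connected to $T^0$, so Theorem 1.3 is weaker than the full picture proposed in [DT1]. We also do not count the states. One expects the count to be governed by $q$-series such as those in [M1]. The cases $h=h'$, the non-simply laced cases with $\ell\le h^\vee$, and nodes without mass are not treated.

This paper is organized as follows. In Section 2 we define states and their energies. In Section 3 we construct the TBA solution. Theorems 1.1, 1.2 and 1.3 are proved in Sections 4, 5 and 6.

## 2 $T$-systems and their states

Inequalities between vectors, and functions of vectors, are understood componentwise.

### 2.1 $T$-systems

Let $H$ be a finite set, and let $I$ be the adjacency matrix of a graph on $H$. We call the connected components of this graph *blocks*. Let $d_a$ $(a\in H)$ be positive integers that are constant on each block, and put $\bar d=\max_a d_a$. Let $n_{ab;c}=n_{ab;-c}$ $(c\in\mathbb Z)$ be non-negative integers that vanish unless $|c|<d_b$. The $T$-system is
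$$T_a(x+\mathrm id_a)T_a(x-\mathrm id_a)=M^+_a(x)+M^-_a(x),\tag{2.1}$$
where
$$M_a^+(x)=\prod_bT_b(x)^{I_{ab}},\qquad M_a^-(x)=\prod_{b,c}T_b(x+\mathrm ic)^{n_{ab;c}}.$$
We consider the following two families. In both, the ratios $M_a^+/M_a^-$ solve the corresponding $Y$-system.

**Pairs.** Let $X$ and $X'$ be of type $ADET$ with $h>h'$. Here the tadpole $T_n$ is the quotient of $A_{2n}$ by its involution, and has Coxeter number $2n+1$. We take $H=X\times X'$, $d_a=1$, $I=I_X\otimes1$ and $(n_{ab;0})=1\otimes I_{X'}$. We put $\omega=\pi/h$ and $P=h+h'$.

**Type $X_r$ with level $\ell>h^\vee$.** Let $t\in\{1,2,3\}$ be the lacing number. Put $t_a=1$ for long simple roots and $t_a=t$ for short ones. We take
$$H=\{(a,m)\mid 1\le m<t_a\ell\},\qquad d_{(a,m)}=t/t_a,$$
and $I$ joins $(a,m)$ to $(a,m\pm1)$. For adjacent nodes $a,b$ of $X_r$ we set
$$\sum_cn_{(a,m),(b,k);c}\,z^c=\begin{cases}\delta_{t_bm,\,t_ak}&\text{if }t_a\le t_b,\\ [\,t-|m-tk|\,]_z&\text{if }t_a>t_b,\end{cases}$$
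where $[j]_z=(z^j-z^{-j})/(z-z^{-1})$ for $j>0$ and $[j]_z=0$ for $j\le0$. All other $n$ vanish. This is the restricted $T$-system with unit boundary condition [KNS], with a rescaled spectral parameter. We put $\omega=\pi/(t\ell)$ and $P=t(\ell+h^\vee)$.

In both families,
$$\omega\bar d<\pi/2,\qquad \omega P<2\pi .\tag{2.2}$$

Regard (2.1) as a recursion for variables $T_a[k]=T_a(x+\mathrm ik)$, $k\in\mathbb Z$. We call the $T_b[j]$ with $-d_b\le j<d_b$ the *initial variables*. We use two results from the theory of cluster algebras. The tadpole cases follow from type $A_{2n}$ by restriction to symmetric solutions.

**Theorem 2.1** ([FZ1, Ke, IIKNS, IIKKN]).

1. *Each $T_a[k]$ is a Laurent polynomial in the initial variables.*
2. *There is a symmetry $\sigma$ of (2.1), with $\sigma^2=\mathrm{id}$, such that $T_a[k+P]=T_{\sigma(a)}[k]$.*

### 2.2 Masses

Define
$$A_+=\operatorname{diag}(2\cos d_a\omega)-I,\qquad A_-=\operatorname{diag}(2\cos d_a\omega)-\Big(\sum_cn_{ab;c}\cos c\omega\Big)_{a,b}.$$
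On a block with $d_a=d$, the eigenvalues of $I$ have the form $2\cos ds$ with $\omega\le s\le\pi/d-\omega$. The eigenvalue with $s=\omega$ is simple and has a positive unit eigenvector $p$.

We fix a $\sigma$-invariant vector $\mu>0$ with $A_+\mu=0$. Its entries are the masses.

**Lemma 2.2.** *There is a $\sigma$-invariant vector $\xi>0$ such that $A_+\xi=0$ and $A_-\xi=\mu$.*

*Proof.* For pairs, $A_-$ acts on $\ker A_+$ as $2\cos\omega-I_{X'}$. This matrix has a positive inverse because $h>h'$.

For $(X_r,\ell)$, the kernel of $A_+$ consists of the vectors with entries $u_a\sin(\pi m/t_a\ell)$. We have
$$\sin((t-j)\omega)\sin(tk\omega)+\sin(j\omega)\sin(t(k+1)\omega)=\sin(t\omega)\sin((tk+j)\omega).$$
Hence $A_-$ acts on $u$ by the matrix $\mathcal C(\omega)$ defined as follows. The diagonal entries of $\mathcal C(s)$ are $2\cos(ts/t_a)$. For adjacent $a,b$, its entry is $-\sin ts/\sin s$ if $t_a>t_b$, and $-1$ otherwise.

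In the simply laced case, the first positive zero of $\det\mathcal C(s)$ is $\pi/h$. In the other cases,
$$\det\mathcal C(s)=2\cos h^\vee s\ \ (B_r,C_r),\qquad 2\cos6s-1\ \ (F_4),\qquad 2\cos4s-1\ \ (G_2).$$
So the first positive zero is always $\pi/(th^\vee)>\omega$. Since $\mathcal C(0)$ is a Cartan matrix of finite type, the smallest real eigenvalue of $\mathcal C(s)$ stays positive on $[0,\omega]$. By the Perron–Frobenius theorem, $\mathcal C(\omega)^{-1}$ is positive.

In both cases $\xi$ is unique, and therefore $\sigma$-invariant. ∎

### 2.3 States and energies

**Definition 2.3.** A *state* with parameter $\beta\in\mathbb C$ is an entire solution of (2.1) such that
$$T_a(x)\exp(-\xi_ae^{\omega x})\to1,\qquad T_a(\beta-x)\exp(-\xi_ae^{\omega x})\to1\tag{2.3}$$
as $\operatorname{Re}x\to+\infty$, uniformly for $|\operatorname{Im}x|\le d_a$.

If $T(x)$ is a state, so is $T(\beta-x)$. By Theorem 2.1, a state satisfies $T_a(x+\mathrm iP)=T_{\sigma(a)}(x)$. Hence the parameters $\beta$ and $\beta+\mathrm iP$ have the same states.

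Put $y^*=\pi/(2\omega)$, so that $y^*>\bar d$.

**Lemma 2.4.** *There is $\delta>0$, with $\omega+\delta<\pi/(2\bar d)$, that has the following property. Let $T$ be an entire solution, and put $F=T\exp(-\xi e^{\omega x})$. Suppose that for some $|y|<y^*$ we have $F_a\to1$ as $\operatorname{Re}x\to+\infty$, uniformly for $|\operatorname{Im}x-y|\le d_a$. Then there is $\alpha\in\ker A_+$ such that, for every $y_0<y^*$,*
$$\log F_a(x)=\alpha_ae^{-\omega x}+O\big(e^{-(\omega+\delta)\operatorname{Re}x}\big)\qquad(|\operatorname{Im}x|\le y_0+d_a).$$
*If the hypothesis holds uniformly on a family of solutions, then $\alpha$ is bounded and the error term is uniform.*

*Proof.* We may assume that $y_0>\max(|y|,\bar d)$. By Lemma 2.2,
$$F_a(x+\mathrm id_a)F_a(x-\mathrm id_a)=\prod_bF_b(x)^{I_{ab}}+\exp(-\mu_ae^{\omega x})\prod_{b,c}F_b(x+\mathrm ic)^{n_{ab;c}}.\tag{2.4}$$
The exponential decays doubly exponentially for $|\operatorname{Im}x|\le y_0$. Since $|c|\le d_b-1$, solving (2.4) for $F_a(x\pm\mathrm id_a)$ widens the strips on which $F\to1$ by one unit at a time. Thus $F_a\to1$ for $|\operatorname{Im}x|\le y_0+d_a$.

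Fix a block, and let $f$ be the component of $\log F$ along an eigenvector of $I$ with eigenvalue $2\cos ds$. Then
$$f(x+\mathrm id)+f(x-\mathrm id)-2\cos(ds)f(x)=l(x),$$
where $l$ decays doubly exponentially. The functions
$$f_\pm(x)=e^{\pm sx}\big(f(x+\mathrm id)-e^{\pm\mathrm ids}f(x)\big)$$
satisfy $f_\pm(x)-f_\pm(x-\mathrm id)=e^{\pm sx}l(x)$.

A Cauchy integral over a half-line with kernel $(e^{2\pi(x-x')/d}-1)^{-1}$ gives a particular solution of this equation that is $O(e^{-2\pi x/d})$. Its difference from $f_\pm$ is $\mathrm id$-periodic and $O(e^{sx})$ with $s<2\pi/d$, so it is a power series in $e^{-2\pi x/d}$. Hence $f_+=\mathrm{const}+O(e^{-2\pi x/d})$. Since $f_-\to0$, we also get $f_-=O(e^{-2\pi x/d})$. Therefore
$$f=\frac{e^{sx}f_--e^{-sx}f_+}{2\mathrm i\sin ds}=\mathrm{const}\cdot e^{-sx}+O\big(e^{-(2\pi/d-s)x}\big).$$
The difference equations carry this estimate to the whole strip. Only $s=\omega$ contributes to the order $e^{-\omega x}$. Every step is uniform in families. ∎

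Let $\alpha$ and $\alpha'$ be the vectors that Lemma 2.4 attaches to $T(x)$ and $T(\beta-x)$. We define
$$\mathsf c(T)=\frac{6\omega}{\pi^2}\sum_{a\in H}d_a\sin(d_a\omega)\,\mu_a\,(\alpha_a+\alpha_a').\tag{2.5}$$
This number is unchanged when $\beta$ is replaced by $\beta+\mathrm iP$.

**Example 2.5.** For $(T_1,A_1)$, the system is $T(x+\mathrm i)T(x-\mathrm i)=T(x)+1$. Here $\omega=\pi/3$ and $P=5$, and we may take $\mu=\xi=1$. Then $\lambda=(r/2)^{12/5}$ and $\mathsf c(T)=\sqrt3(\alpha+\alpha')/\pi$.

## 3 The TBA solution

We construct the TBA solution by a contraction argument. Such arguments appear in [FKS, HR], and monotone iteration is used for constant solutions in [GP]. We need a form in which all kernels are positive.

### 3.1 Kernels

For $|c|<d$, let $k_{d,c}$ be half the sum of the two Poisson kernels of the strip $|\operatorname{Im}x|<d$ at height $c$. It is positive and even, and
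$$\int_{\mathbb R}k_{d,c}(x)e^{sx}\,dx=\frac{\cos cs}{2\cos ds}\qquad\Big(|\operatorname{Re}s|<\frac\pi{2d}\Big).$$
In particular, $k_{d,0}(x)=1/(4d\cosh(\pi x/2d))$. For $g\colon\mathbb R\to\mathbb R^H$ put
$$(G_+g)_a=\sum_bI_{ab}\,k_{d_b,0}*g_b,\qquad (G_-g)_a=\sum_{b,c}n_{ab;c}\,k_{d_b,c}*g_b,$$
$$\Phi(g)=\log\big(e^{G_+g}+e^{G_-g}\big).$$
Let $\zeta_a=2\cos(d_a\omega)\xi_a$. Lemma 2.2 gives
$$G_+(\zeta e^{\pm\omega x})=\zeta e^{\pm\omega x},\qquad G_-(\zeta e^{\pm\omega x})=(\zeta-\mu)e^{\pm\omega x}.$$
On constant functions, $(G_+\zeta)_a=\cos(d_a\omega)\zeta_a$ and $G_-\zeta\le\zeta-\mu$. So there is $\gamma<1$ such that
$$G_\pm\zeta\le\gamma\zeta .\tag{3.1}$$
Thus $G_\pm$ have norm at most $\gamma$ for the norm $\|g\|=\sup_{a,x}|g_a(x)|/\zeta_a$.

On a block, let $\Pi_s$ be the orthogonal projection onto the eigenspace of $I$ for $2\cos ds$, and put
$$Q(x)=\sum_s\frac{\sinh((\pi/d-s)x)}{2d\sin(ds)\sinh(\pi x/d)}\,\Pi_s .$$
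Its Fourier transform is $(2\cosh dk-I)^{-1}$. Hence, for bounded $\rho$,
$$(1-G_+)^{-1}\rho=\rho+IQ*\rho,\qquad k_{d,0}*(1-G_+)^{-1}\rho=Q*\rho.\tag{3.2}$$
We have $|Q(x)|\le Ce^{-\omega|x|}$. If $e^{\omega y}\rho(y)$ is integrable, dominated convergence gives
$$\lim_{x\to+\infty}e^{\omega x}(Q*\rho)(x)=\frac{pp^{\mathsf T}}{2d\sin d\omega}\int_{\mathbb R}e^{\omega y}\rho(y)\,dy.\tag{3.3}$$

### 3.2 Existence

For $K_1,K_2>0$ put $v(x)=K_1e^{\omega x}+K_2e^{-\omega x}$.

**Proposition 3.1.** *There is a unique bounded continuous function $w$ such that $g^0=\zeta v+w$ satisfies $g^0=\Phi(g^0)$. The function $L=w-G_+w$ satisfies*
$$0<L\le Ce^{-\mu v},\tag{3.4}$$
*with $C$ independent of $K_1$ and $K_2$. Moreover,*
$$T^0=\exp(\xi v+Q*L)$$
*extends to an entire solution of (2.1). On $|\operatorname{Im}x|\le d_a$ the function $T^0_a$ has no zeros, and $T^0_ae^{-\xi_av}\to1$ at both ends.*

*Proof.* The equation reads
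$$w=\log\big(e^{G_+w}+e^{G_-w-\mu v}\big).\tag{3.5}$$
By (3.1), the right-hand side is a contraction. It preserves the set $0\le w\le\kappa\zeta$ as soon as $\kappa(1-\gamma)\zeta\ge\log2$. This gives $w$. Since $L=\log(1+e^{-\varepsilon})$ with $\varepsilon=\mu v+(G_+-G_-)w$, we obtain (3.4).

The function $\tau_a=k_{d_a,0}*w_a=(Q*L)_a$ is holomorphic for $|\operatorname{Im}x|<d_a$. The functions $G_\pm w$ are sums of terms $\tau_b(x+\mathrm ic)$ with $|c|<d_b$. So (3.5) extends $w$ to a bounded holomorphic function on a thin strip. By (3.2) and (3.4), $w\to0$ at both ends of $\mathbb R$, and hence at both ends of a thinner strip.

Moving the contour of the convolution, we see that $\tau_a$ extends slightly beyond $|\operatorname{Im}x|\le d_a$, tends to $0$ at both ends, and satisfies $\tau_a(x+\mathrm id_a)+\tau_a(x-\mathrm id_a)=w_a(x)$. Thus $T^0$ solves (2.1) near the real axis. The initial variables do not vanish for $0\le\operatorname{Im}x\le1$, so Theorem 2.1(1) extends $T^0$ to an entire solution. ∎

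The relation $\varepsilon=\mu v+(G_+-G_-)(1-G_+)^{-1}L$ is the usual TBA equation.

For real $\beta$ we take $K_1=1$ and $K_2=e^{\omega\beta}$. Then $T^0(\beta-x)=T^0(x)$, so $T^0$ is a state. With $\theta=\omega(x-\beta/2)$, formulas (2.5) and (3.3) give
$$\mathsf c_0=c(r)+Br^2,\qquad c(r)=\frac{3r}{\pi^2}\sum_a\mu_a\int_{\mathbb R}L_a\cosh\theta\,d\theta,\tag{3.6}$$
where $B=\frac{3\omega}{\pi^2}\sum_ad_a\sin(d_a\omega)\mu_a\xi_a$. Here $c(r)$ is the scaling function of [Z1], and $Br^2$ is the bulk term. In Example 2.5, $B=\sqrt3/(2\pi)$.

The bounded function $e^{-\mu v}$ depends holomorphically on $\beta$ near $\mathbb R$. The implicit function theorem applied to (3.5) therefore shows that $\mathsf c_0$ is real analytic in $\beta$.

## 4 The ground state

### 4.1 Comparison with the TBA solution

**Lemma 4.1.** *Let $T$ be an entire solution with $\log|T_a(x)|\le Ce^{\omega|\operatorname{Re}x|}$. Fix $y\in\mathbb R$, and put*
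$$g_a(x)=\log|T_a(x+\mathrm iy+\mathrm id_a)\,T_a(x+\mathrm iy-\mathrm id_a)|\qquad(x\in\mathbb R).$$
*Suppose that $g-\zeta v$ is bounded above. Then*
$$g\le g^0,\qquad |T(x+\mathrm iy)|\le T^0(x).$$
*Moreover, fix $\epsilon>0$ with $\epsilon\zeta\le1$, and put $D=\min(g^0-g,\ \epsilon\zeta)$. Then*
$$D\ge(1-2L)\,G_+D.\tag{4.1}$$

*Proof.* The function $\log|T_b|$ is subharmonic, and $\omega<\pi/(2d_b)$. So it is bounded above by its Poisson integral in the strip. Adding the inequalities at the heights $\pm c$, we get
$$\log|T_b(x+\mathrm iy+\mathrm ic)\,T_b(x+\mathrm iy-\mathrm ic)|\le2\,k_{d_b,c}*g_b(x).\tag{4.2}$$
Hence $|M^\pm|\le e^{G_\pm g}$, and the triangle inequality in (2.1) gives $g\le\Phi(g)$.

Let $u$ be the positive part of $g-g^0$, which is bounded. Then $u\le\max(G_+u,G_-u)$, so $\|u\|\le\gamma\|u\|$ and $u=0$. Now (4.2) with $c=0$ gives the bound on $T$.

Put $z=1-e^{-L}\le L$. We have
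$$g^0-g\ge\Phi(g^0)-\Phi(g)\ge\psi(G_+D),\qquad \psi(u)=-\log\big((1-z)e^{-u}+z\big).$$
The function $\psi$ is concave, with $\psi(0)=0$ and $\psi(1)\ge1-2z$. Since $0\le G_+D\le\epsilon\zeta\le1$, we obtain (4.1). ∎

**Proposition 4.2.** *There is a constant $K$ with the following property. Let $T$ be a state with parameter $\beta$, and let $K_2\ge Ke^{\omega\operatorname{Re}\beta}$. Then Lemma 4.1 applies with $K_1=K$ for every $y$, and with $K_1=\cos\omega y$ for $|y|<y^*$. Consequently:*

1. *The states with $\operatorname{Re}\beta$ bounded above form a locally bounded family on $\mathbb C$.*
2. *For $y_0<y^*$ there is $C$, independent of $T$ and $\beta$, such that*
$$\log|F(x+\mathrm iy)|\le C\big(1+e^{\omega\operatorname{Re}\beta}\big)e^{-\omega x}\qquad(x\in\mathbb R,\ |y|\le y_0).$$
3. *Each of the numbers $q=\alpha_a,\ \alpha_a',\ \mathsf c(T)$ satisfies*
$$\operatorname{Re}q+|\operatorname{Im}q|\le C\big(1+e^{\omega\operatorname{Re}\beta}\big).\tag{4.3}$$

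*Proof.* By (2.3), the logarithms of the initial variables are bounded in absolute value by $\xi_be^{\omega\operatorname{Re}x}+o(1)$ as $\operatorname{Re}x\to+\infty$ with $0\le\operatorname{Im}x\le1$. By Theorem 2.1, finitely many Laurent polynomials in them give all values of $T$. Hence
$$\log|T_a(x)|\le K'e^{\omega\operatorname{Re}x}+O(1)\qquad(\operatorname{Re}x\to+\infty),$$
uniformly in $\operatorname{Im}x$, with $K'$ independent of $T$. The same holds for $T(\beta-x)$.

For $|y|<y^*$, Lemma 2.4 gives the sharper estimate $g=\zeta\cos(\omega y)e^{\omega x}+o(1)$ at $+\infty$. This proves the first assertion, and (1) follows from Lemma 4.1.

With $K_1=\cos\omega y$ we get $\log|F(x+\mathrm iy)|\le\xi K_2e^{-\omega x}+Q*L$. By (3.4), $\int e^{\omega x}L\,dx\le C/K_1$, which proves (2). Letting $x\to+\infty$ in (2) with $\omega y=\pm\pi/4$ gives (3). ∎

### 4.2 Proof of Theorem 1.1

Apply Lemma 4.1 with $y=0$, $K_1=1$ and $K_2=e^{\omega\beta}$. We get $|T|\le T^0$ on $\mathbb R$. Let $\alpha^0$ be the vector that Lemma 2.4 attaches to $T^0$. Comparing the expansions at the two ends gives $\operatorname{Re}\alpha\le\alpha^0$ and $\operatorname{Re}\alpha'\le\alpha^0$. Hence $\operatorname{Re}\mathsf c(T)\le\mathsf c_0$.

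Suppose that equality holds. Then $\operatorname{Re}\alpha=\alpha^0$, so $D=O(e^{-(\omega+\delta)x})$ at $+\infty$. Fix a block and $s\in(\omega,\omega+\delta)$, and put
$$\chi(x)=\max\big(e^{s(x-X)}-e^{\omega(x-X)},\,0\big).$$
This function is supported in $x\ge X$, and satisfies $k_{d,0}*\chi\ge\chi/(2\cos ds)$. Let $L_X$ be the supremum of the entries of $L$ on $x\ge X$, and take $X$ large. Multiplying (4.1) by $\chi p^{\mathsf T}$ and integrating, we obtain
$$\int\chi\,p^{\mathsf T}D\ \ge\ (1-2L_X)\,\frac{\cos d\omega}{\cos ds}\int\chi\,p^{\mathsf T}D .$$
The integral is finite, and the factor on the right exceeds $1$ for large $X$. Thus $D=0$ on $x>X$, and then $G_+D=0$ there by (4.1). Since the kernels are strictly positive, $D=0$ almost everywhere. So $g=g^0$.

All inequalities in the proof of Lemma 4.1 are now equalities. Equality in (4.2) with $c=0$ shows that $T_a$ has no zeros in $|\operatorname{Im}x|<d_a$. It has none on the boundary because $g$ is finite. Equality in the triangle inequality shows that $M^-/M^+$ is positive on $\mathbb R$, so it coincides with the same ratio for $T^0$.

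Let $f=\log(T/T^0)$ be the branch that vanishes at $+\infty$. It is bounded on the strips, and
$$f_a(x+\mathrm id_a)+f_a(x-\mathrm id_a)=(If)_a(x).$$
By the Poisson formula, $f=G_+f$ on $\mathbb R$. Hence $f=0$ by (3.1). ∎

## 5 Discreteness of the spectrum

Let $\mathcal M$ be the set of pairs $(\beta,T)$ such that $T$ is a state with parameter $\beta$. Convergence in $\mathcal M$ means convergence of $\beta$ and of $\mathsf c(T)$, together with locally uniform convergence of $T$.

### 5.1 Compactness

**Proposition 5.1.** *Let $\mathcal B\subset\mathbb C$ be compact, and let $M\in\mathbb R$. The subset of $\mathcal M$ defined by $\beta\in\mathcal B$ and $\operatorname{Re}\mathsf c(T)\ge-M$ is compact, and the limits (2.3) are uniform on it.*

*Proof.* By (4.3) and (2.5), the vectors $\alpha$ and $\alpha'$ are bounded on this subset. Apply Lemma 4.1 with $y=0$, $K_1=1$ and one large $K_2$ that serves for all $\beta\in\mathcal B$. By Lemma 2.4,
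$$D=\eta e^{-\omega x}+O(e^{-(\omega+\delta)x}),\qquad \eta_a=2\cos(d_a\omega)(\alpha^0_a-\operatorname{Re}\alpha_a).$$
The vector $\eta\in\ker A_+$ is uniformly bounded. The error term is not yet known to be uniform.

Put $\rho=D-G_+D$. Since $G_+$ fixes $\eta e^{-\omega x}$, the function $e^{\omega x}\rho$ is integrable. By (3.2) and (3.3), on each block we have
$$\eta=\frac{\cot d\omega}{d}\,pp^{\mathsf T}\int e^{\omega x}\rho\,dx .$$
On the other hand, $\rho\ge-2L$ by (4.1). So $\int e^{\omega x}|\rho|\,dx$ is uniformly bounded. Using (3.2) again, we obtain the uniform estimate
$$\int_X^{X+1}D\,dx\le Ce^{-\omega X}.\tag{5.1}$$

Fix $\bar d<y_1<y_0<y^*$. Take any sequence of states in our subset, and real numbers $x_n\to+\infty$. By Proposition 4.2(2), a subsequence of $F_n(x+x_n)$ converges on $|\operatorname{Im}x|<y_0$ to a function $f$ with $|f_a|\le1$. By (5.1), $|f_a(x+\mathrm id_a)f_a(x-\mathrm id_a)|=1$ for real $x$. The maximum principle shows that $f_a$ is a constant of modulus one.

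Therefore $|F_a|\to1$ and $F_a'/F_a\to0$ as $\operatorname{Re}x\to+\infty$, uniformly for $|\operatorname{Im}x|\le y_1$ and uniformly in the state. Take the branch of $\log F$ that vanishes at $+\infty$. Equation (2.4) now gives $(2-I)\log F\to0$ uniformly on the real axis. Since $2-I$ is invertible, the first limit in (2.3) is uniform. The second follows by symmetry.

By Proposition 4.2(1) and Montel's theorem, any sequence in the subset has a subsequence along which $\beta$ converges and $T$ converges locally uniformly. By the uniform version of Lemma 2.4, the limit is a state and $\mathsf c$ converges to its value on that state. ∎

### 5.2 Local structure

**Proposition 5.2.** *Every point of $\mathcal M$ has a neighborhood homeomorphic to a finite-dimensional complex analytic set, on which $\beta$, $\mathsf c(T)$ and all values $T_a(x)$ are holomorphic functions.*

*Proof.* Let $(\beta_0,T)\in\mathcal M$. We may assume that $|\operatorname{Im}\beta_0|\le P/2$, and $P/2<2y^*$ by (2.2). So we can choose $y$ such that $|y|<y^*$, $|\operatorname{Im}\beta_0-y|<y^*$, and no $T_a$ vanishes on a line $\operatorname{Im}x\in y+\mathbb Z$.

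*Step 1: the equation on one line.* Let $\mathcal A$ be the space of tuples $f=(f_a)$ such that $f_a$ is holomorphic on $|\operatorname{Im}x-y|<d_a$ and has uniformly bounded Sobolev $H^1$-norms on horizontal lines. It is a Banach algebra. Its elements are continuous on the closed strips and vanish at infinity.

Put $v_\beta(x)=e^{\omega x}+e^{\omega(\beta-x)}$. For $U\in1+\mathcal A$ and $\operatorname{Im}x=y$, define
$$\Psi_a(\beta,U)=U_a(x+\mathrm id_a)U_a(x-\mathrm id_a)-\prod_bU_b(x)^{I_{ab}}-e^{-\mu_av_\beta(x)}\prod_{b,c}U_b(x+\mathrm ic)^{n_{ab;c}} .$$
For $\beta$ near $\beta_0$, this is a holomorphic map with values in $H^1$. By Lemma 2.4, $U^0=Te^{-\xi v_{\beta_0}}$ lies in $1+\mathcal A$, and $\Psi(\beta_0,U^0)=0$.

Each $U^0_a$ has finitely many zeros in its strip, and none on the boundary. So $U^0\mathcal A$ has finite codimension in $\mathcal A$. The derivative of $\Psi_a$ in the direction $U^0f$ is the invertible factor $U_a^0(x+\mathrm id_a)U_a^0(x-\mathrm id_a)$ times
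$$f_a(x+\mathrm id_a)+f_a(x-\mathrm id_a)-(If)_a+\frac{M_a^-}{M_a^++M_a^-}\Big((If)_a-\sum_{b,c}n_{ab;c}f_b(x+\mathrm ic)\Big).$$
The first three terms define an isomorphism $\mathcal A\to H^1$, since their Fourier symbol on a block is $2\cosh dk-I$. The last term is compact, because its coefficient decays rapidly and it involves only interior values of $f$.

Thus the derivative is Fredholm. By the implicit function theorem, $\Psi^{-1}(0)$ is a finite-dimensional analytic set near $(\beta_0,U^0)$.

*Step 2: absence of poles.* Choose a rectangle $\Gamma$ in $y<\operatorname{Im}x<y+1$ that surrounds all zeros of the initial variables $T_b(x+\mathrm ij)$ in this strip. For $(\beta,U)\in\Psi^{-1}(0)$ close to $(\beta_0,U^0)$, put $\widetilde T=Ue^{\xi v_\beta}$. The zeros of its initial variables remain inside $\Gamma$.

The Laurent polynomials of Theorem 2.1 define $\widetilde T_a(x+\mathrm ik)$ on this strip for every $k$. Since $\Psi=0$, these functions agree along the boundary lines. So they form a meromorphic solution on $\mathbb C$. It is entire if and only if
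$$\oint_\Gamma x^j\,\widetilde T_a(x+\mathrm ik)\,dx=0\qquad\text{for all }a,\ k\text{ and }j\ge0.$$
These are holomorphic conditions, and they define an analytic subset $\mathcal V$ of $\Psi^{-1}(0)$.

*Step 3: comparison with $\mathcal M$.* By Lemma 2.4, the points of $\mathcal V$ are states. The values $\widetilde T_a(x)$ are holomorphic on $\mathcal V$, since they are given by Laurent polynomials outside $\Gamma$ and by Cauchy integrals inside. The uniform version of Lemma 2.4 expresses $\alpha$ and $\alpha'$ as locally uniform limits of holomorphic functions on $\mathcal V$. So they are holomorphic [GR, Chapter V].

Conversely, consider a sequence converging to $(\beta_0,T)$ in $\mathcal M$. It has uniform asymptotics by Proposition 5.1 and Lemma 2.4, so the corresponding functions $U$ converge in $\mathcal A$. Hence $\mathcal V$ is a neighborhood of $(\beta_0,T)$ in $\mathcal M$, with the same topology. ∎

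### 5.3 Proof of Theorem 1.2

Fix $\beta$, and suppose that the set $\mathcal N$ of non-isolated states with this parameter is nonempty. It is closed. By Proposition 5.1 and (4.3), $\operatorname{Re}\mathsf c$ attains its maximum on $\mathcal N$ along a compact subset $\mathcal N'$. Choose a point of $\mathcal N'$ that maximizes
$$J(T)=\sum_a\int_0^1|T_a(x)|^2\,dx .$$
By Proposition 5.2, a nonconstant holomorphic disc of states with parameter $\beta$ passes through this point. The disc lies in $\mathcal N$. By the maximum principle $\mathsf c$ is constant on it, so it lies in $\mathcal N'$.

The subharmonic function $J$ then has an interior maximum on the disc. This forces every $T_a(x)$ with $0\le x\le1$ to be constant along the disc, a contradiction. Hence all states are isolated, and Proposition 5.1 gives the finiteness.

The map $(\beta,T)\mapsto(\beta,\mathsf c(T))$ is therefore proper with finite fibers. By Proposition 5.2 and the finite mapping theorem [GR, Chapter V], its image is closed and analytic. The fibers over $\beta$ are discrete, so the dimension is at most one. It equals one because the image contains the graph of $\mathsf c_0$. Passing to the quotient by $\beta\mapsto\beta+\mathrm iP$ gives the assertion on $\Sigma$. ∎

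## 6 Analytic continuation

Put $\nu=\omega P/(2\pi)$. This is a rational number, and $\nu<1$ by (2.2). By (4.3),
$$\operatorname{Re}\mathsf c+|\operatorname{Im}\mathsf c|\le C(1+|\lambda|^\nu)\qquad\text{on }\Sigma.\tag{6.1}$$

**Proposition 6.1.** *Let $\Sigma'$ be a one-dimensional irreducible component of $\Sigma$. Then either $\Sigma'$ has infinitely many points over every $\lambda$ outside a polar set, or $\Sigma'$ is contained in an algebraic curve.*

*Proof.* Count the points of $\Sigma'$ over $\lambda$ with the local degree of the projection. Let $u_j(\lambda)$ be the sum of the $j$ largest values of $\operatorname{Re}\mathsf c$ among them. Put $u_j(\lambda)=-\infty$ if there are fewer than $j$ points.

We claim that $u_j$ is subharmonic on $\mathbb C^\times$ or identically $-\infty$. Fix $\lambda_0$ and a large $M$ such that no point over $\lambda_0$ has $\operatorname{Re}\mathsf c=-M$. By Proposition 5.1, the part of $\Sigma'$ with $\operatorname{Re}\mathsf c>-M$ is a finite branched covering of a small disc around $\lambda_0$, possibly empty. There are two cases.

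- If there are at least $j$ points over $\lambda_0$, substitute $\lambda=\lambda_0+z^k$ for a suitable $k$. Then $u_j$ becomes a maximum of finitely many harmonic functions of $z$. So $u_j$ is continuous and subharmonic near $\lambda_0$.
- If there are fewer than $j$ points, then $u_j(\lambda)\to-\infty$ as $\lambda\to\lambda_0$, because $M$ is arbitrary.

This proves the claim.

Suppose that no $u_j$ is identically $-\infty$. Then each set $\{u_j=-\infty\}$ is polar, and so is their union [Ra]. This is the first alternative.

Otherwise, let $m\ge1$ be the largest index with $u_m\not\equiv-\infty$. Every fiber has at most $m$ points. On the open set where it has exactly $m$, their sum $S(\lambda)$ is holomorphic, and $e^S$ extends continuously by zero to $\mathbb C^\times$. By Radó's theorem, a continuous function that is holomorphic off its zero set is holomorphic. So the zeros of $e^S$ are isolated. Since $e^S$ has the single-valued logarithm $S$ around each of them, there are no zeros. Thus every fiber has exactly $m$ points.

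By (6.1), $\operatorname{Re}S\le mC(1+|\lambda|^\nu)$. Hence the singularity of $S$ at $0$ is removable, and $S$ is constant by the Borel–Carathéodory inequality. Applying (6.1) to the other $m-1$ points of a fiber now bounds $\operatorname{Re}\mathsf c$ from below. Applying it once more gives $|\mathsf c|=O(1+|\lambda|^\nu)$ on $\Sigma'$. Therefore the elementary symmetric functions of the $m$ points are polynomials in $\lambda$. This is the second alternative. ∎

**Proof of Theorem 1.3.** The function $\mathsf c_0$ is real analytic on $\lambda>0$, and its graph lies in $\Sigma$. So the graph lies in one irreducible component $\Sigma_0$, and so does every analytic continuation of $\mathsf c_0$. This proves the first assertion.

Remove from $\Sigma_0$ its singular points and the ramification points of the projection. They form a discrete set, and the remainder is connected. So every remaining point is reached by analytic continuation of $\mathsf c_0$. The removed points lie over a countable, hence polar, set.

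It remains to exclude the second alternative of Proposition 6.1. If it held, $\mathsf c_0$ would be an algebraic function of $\lambda$. Since $r^2=4\lambda^\nu$ with $\nu$ rational, the function $c(r)=\mathsf c_0-Br^2$ would be algebraic as well. By (3.4) and (3.6), however, $c(r)$ is positive and decays faster than every power of $\lambda$ as $\lambda\to+\infty$. No nonzero algebraic function does this. ∎

**Corollary 6.2.** *The function $\mathsf c_0$ does not extend to an entire function of $\lambda$. In particular, its expansion in powers of $\lambda$, predicted in [Z1, Z2], cannot converge to it for all $r$.*

*Proof.* Otherwise analytic continuation would give only one value over each $\lambda$, contrary to Theorem 1.3. ∎
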